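\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}

\begin{document}
\title[Spatial propagation by a truncated Gaussian]{Spatial Propagation in a Nonlocal Epidemic Model: a Short Proof by a Truncated Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short and self-contained proof of the theorem of Xu, Li and Ruan on the spreading speeds of an epidemic model with two asymmetric nonlocal dispersals. The lower bound comes from one explicit profile, a truncated Gaussian multiplied by the positive eigenvector of the linearized system. A single application of Fatou's lemma shows that this profile is a lower solution for all speeds in a compact part of the spreading interval at once. The same profile yields their theorem on slowly decaying initial data, without symmetry or monotonicity of the kernels.
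\end{abstract}

\maketitle

\section{Introduction}

Capasso and Maddalena \cite{CM} described fecal-oral epidemics by a system in which an infectious agent $u$ and an infected population $v$ promote each other's growth. When both can make long jumps, the model reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t=k_1*u-u-\alpha u+h(v),&&t>0,\ x\in\R,\\
&v_t=k_2*v-v-\beta v+g(u),&&t>0,\ x\in\R,\\
&u(0,x)=u_0(x),\quad v(0,x)=v_0(x),&&x\in\R.
\end{aligned}\right.
\end{equation}
The probability densities $k_1$ and $k_2$ need not be symmetric, and they may vanish near the origin. The main theorem of Xu, Li and Ruan \cite[Theorem 3.1]{XLR} states that a localized outbreak occupies approximately the interval $[c_l^*t,c_r^*t]$, where $c_l^*$ and $c_r^*$ are computed from the linearization at zero. The upper bound is a routine comparison with exponentials. The difficulty is the lower bound, which must hold uniformly over a range of speeds and for all $t>0$.

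\subsection{Related literature}

One route to such lower bounds is the theory of monotone recursions and semiflows of Weinberger \cite{Wei}, Lui \cite{Lui} and Liang and Zhao \cite{LZ}. For cooperative integro-differential systems, see Hu et al.\ \cite{HKLL}.

A second route is spectral. Du, Fang and Ni \cite{DFN} computed the large-interval limit of the principal eigenvalue of a scalar nonlocal operator with drift. They deduced the spreading speeds from the dynamics on bounded intervals. Wu, Fang, Li and Ni \cite{WFLN} developed this approach for time-periodic cooperative systems, assuming strict subhomogeneity and kernels positive at the origin.

A third route uses explicit lower solutions. Jin and Zhou \cite{JZ} treat scalar equations with time-dependent kernels by a family of functions $e^{-\lambda z}\cos(\pi z/2l)$, in the tradition of Diekmann \cite{Die}. They truncate the kernel and cover the spreading interval by varying $\lambda$. The argument in \cite{XLR} perturbs the characteristic equation and builds two lower solutions from three exponentials each. It then runs one after the other, which is called forward-backward spreading. Remark \ref{gap} describes a gap in that construction.

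\subsection{Outline of the results and the method}

We prove \cite[Theorem 3.1]{XLR} in full, as Theorem \ref{main}. Let $(b_1(\lambda),b_2(\lambda))$ be the positive eigenvector associated with the exponential $e^{-\lambda x}$. Our lower solution is a small multiple of
\[
b_i(z/n)\Big(e^{-z^2/(2n)}-e^{-nP^2/2}\Big)^+,\qquad z=x-ct,\quad i=1,2,
\]
where $P$ and $n$ are large and $a^+=\max\{a,0\}$. Near $z=n\lambda$ the Gaussian resembles a multiple of $e^{-\lambda z}$. If $c_l^*<c<c_r^*$, every such exponential is a strict lower solution of the linearized system. At the edges of the support the decay rate is $\pm P$, and there dispersal alone outruns the speed $c$. Lemma \ref{key} turns these two observations into a proof.

The profile does not depend on $c$, so no gluing or covering argument is needed. The proof uses no spectral theory beyond a $2\times2$ matrix, no truncation of the kernels and no approximating speeds. The sign of $c$ plays no role. All auxiliary lemmas are proved below.

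The closest earlier idea is the scalar test function in \cite[Section 3]{DFN}. It is piecewise exponential, and its rate changes in small steps until it is large at both ends of the interval. It is checked there in six cases, for compactly supported kernels and zero drift. Our Gaussian is a smooth counterpart of it. Gaussian lower solutions moving with the mean drift were used by Finkelshtein and Tkachov \cite{FT} for the hair-trigger effect. Evaluating an eigenvector at the local decay rate is the familiar corrector of the Hamilton--Jacobi approach to systems; see Barles, Evans and Souganidis \cite{BES}. The contribution here is to combine these ideas in one compactly supported profile with a short verification.

Section 2 fixes the assumptions and defines the speeds. Section 3 proves the main theorem. Section 4 extends the second spreading theorem of \cite{XLR} to asymmetric kernels.

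\section{The spreading speeds}

Let $\alpha,\beta>0$ and $g,h\in C^1([0,1])$, and let $k_1,k_2$ be continuous and nonnegative. The following hypotheses from \cite{XLR} are in force throughout.
\begin{itemize}
\item[(H1)] $g(0)=h(0)=0$, $h(1)=\alpha$, $g(1)=\beta$, and $h(g(s)/\beta)>\alpha s$ for $0<s<1$.
\item[(H2)] $g$ and $h$ are nondecreasing, with $0<g(s)\leqslant g'(0)s$ and $0<h(s)\leqslant h'(0)s$ for $0<s<1$.
\item[(K1)] $\int_\R k_i=1$, and $\int_\R k_i(y)e^{\lambda y}dy<\infty$ for every $\lambda\in\R$.
\item[(K2)] Each $k_i$ is positive somewhere in $(0,\infty)$ and somewhere in $(-\infty,0)$.
\end{itemize}
The initial data are continuous with values in $[0,1]$. To treat the two equations together, write
\[
U=(u_1,u_2)=(u,v),\quad(\alpha_1,\alpha_2)=(\alpha,\beta),\quad(f_1,f_2)=(h,g),\quad a_i=f_i'(0)>0.
\]
We always take $i\in\{1,2\}$ and $j=3-i$. Inequalities between vectors are componentwise, and $U\geqslant q$ means $U\geqslant(q,q)$. Define
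\[
A_i(\lambda)=\int_\R k_i(y)e^{\lambda y}dy-1-\alpha_i,\qquad
D=\frac12\Big[A_1+A_2+\sqrt{(A_1-A_2)^2+4a_1a_2}\Big].
\]
Then $D>A_i$ and $(D-A_1)(D-A_2)=a_1a_2$. Hence $b_1=1$ and $b_2=(D-A_1)/a_1$ are smooth positive functions of $\lambda$ satisfying
\begin{equation}\label{eig}
A_ib_i+a_ib_j=Db_i.
\end{equation}
By (H1) and (H2), $\alpha s<h(g(s)/\beta)\leqslant a_1a_2s/\beta$ for $0<s<1$. Thus $a_1a_2>\alpha\beta$, which means $D(0)>0$. By (K2),
\begin{equation}\label{super}
A_i(\lambda)/|\lambda|\to+\infty\quad\text{as }|\lambda|\to\infty.
\end{equation}
Finally, put
\[
c(\lambda)=\frac{D(\lambda)}{\lambda},\qquad c_l^*=\sup_{\lambda<0}c(\lambda),\qquad c_r^*=\inf_{\lambda>0}c(\lambda).
\]

\begin{lemma}\label{speeds}
The function $D$ is strictly convex. The values $c_l^*$ and $c_r^*$ are attained at unique points $\lambda_l^*<0$ and $\lambda_r^*>0$, and $c_l^*<c_r^*$. Moreover,
\begin{equation}\label{inside}
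D(\lambda)>c\lambda\quad\text{for all }\lambda\in\R\text{ and }c\in(c_l^*,c_r^*).
\end{equation}
\end{lemma}

\begin{proof}
Each $A_i$ is strictly convex. Hence so is
\[
D=\max_{0\leqslant\theta\leqslant\pi}\big(A_1\cos^2\theta+A_2\sin^2\theta+\sqrt{a_1a_2}\,\sin2\theta\big).
\]
By $D(0)>0$ and \eqref{super}, $c(\lambda)\to+\infty$ at both ends of $(0,\infty)$, so a minimizer $\lambda_r^*$ exists. The strictly convex function $D(\lambda)-c_r^*\lambda$ has the local minimum $0$ there, and is therefore positive at every other point of $\R$. This gives the uniqueness of $\lambda_r^*$, and $\lambda_l^*$ is treated in the same way. Positivity at $\lambda_l^*$ reads $(c_l^*-c_r^*)\lambda_l^*>0$, so $c_l^*<c_r^*$. Inequality \eqref{inside} is immediate from the definitions and $D(0)>0$.
\end{proof}

\section{Fast decaying initial data and asymmetric kernels}

This section proves the following theorem, which is \cite[Theorem 3.1]{XLR}. The H\"older continuity of $g'$ and $h'$ assumed there is not needed.

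\begin{theorem}\label{main}
Suppose that $u_0(x_0)>0$ and $v_0(x_0)>0$ for some $x_0\in\R$. Suppose also that, for some $x_1,\Gamma_0>0$,
\[
\max\{u_0,v_0\}\,e^{\lambda_l^*x}\leqslant\Gamma_0\ \text{ for }x\leqslant-x_1,\qquad
\max\{u_0,v_0\}\,e^{\lambda_r^*x}\leqslant\Gamma_0\ \text{ for }x\geqslant x_1.
\]
Then for every $\epsilon\in(0,(c_r^*-c_l^*)/2)$ there is $\nu\in(0,1)$ such that the solution of \eqref{sys} satisfies
\begin{gather}
\inf_{(c_l^*+\epsilon)t\leqslant x-x_0\leqslant(c_r^*-\epsilon)t}U(t,x)\geqslant(\nu,\nu)\quad\text{for all }t>0,\label{low}\\
\lim_{t\to\infty}\ \sup_{x-x_0\leqslant(c_l^*-\epsilon)t}U(t,x)=\lim_{t\to\infty}\ \sup_{x-x_0\geqslant(c_r^*+\epsilon)t}U(t,x)=(0,0).\label{up}
\end{gather}
\end{theorem}

We first record a consequence, which is not used later. It follows by the standard fluctuation argument; compare \cite{TZ}.

\begin{corollary}
In Theorem \ref{main}, $U(t,ct)\to(1,1)$ as $t\to\infty$, uniformly for $c$ in compact subsets of $(c_l^*,c_r^*)$.
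\end{corollary}

\begin{proof}
Fix a small $\epsilon$. Consider the sequences $(t_n,x_n)$ such that $t_n\to\infty$ and $x_n/t_n$ converges to a point of $(c_l^*+\epsilon,c_r^*-\epsilon)$. Let $\ell_i$ be the infimum of $\liminf u_i(t_n,x_n)$ over all of them. It suffices to show that $\ell_1=\ell_2=1$. By \eqref{low}, $\ell_i>0$. The class of sequences is invariant under translations in $(t,x)$, and
\[
u_i(t_n,x_n)\geqslant\int_0^{t_n}e^{-(1+\alpha_i)s}\big[k_i*u_i+f_i(u_j)\big](t_n-s,x_n)\,ds.
\]
So Fatou's lemma gives $(1+\alpha_i)\ell_i\geqslant\ell_i+f_i(\ell_j)$. Thus $\beta\ell_2\geqslant g(\ell_1)$ and $\alpha\ell_1\geqslant h(\ell_2)\geqslant h(g(\ell_1)/\beta)$. By (H1), $\ell_1=1$, and then $\ell_2=1$.
\end{proof}

\subsection{Preliminaries}

We need two standard facts, comparison and positivity. Extend $f_i$ by constants outside $[0,1]$, so that it is nondecreasing and Lipschitz on $\R$. Let $L$ be a Lipschitz constant for $f_1$ and $f_2$. For $W=(w_1,w_2)$, write
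\[
\N_i[W]=\partial_tw_i-k_i*w_i+(1+\alpha_i)w_i-f_i(w_j).
\]

\begin{lemma}[Comparison]\label{comp}
Let $W$ and $\overline W$ be continuous on $[s,\infty)\times\R$ and bounded on finite time intervals, with $W\leqslant\overline W$ at $t=s$. Suppose that, at each point where $w_i>\overline w_i$, both $w_i$ and $\overline w_i$ are differentiable in $t$ and $\N_i[W]\leqslant\N_i[\overline W]$. Then $W\leqslant\overline W$ for all $t\geqslant s$.
\end{lemma}

\begin{proof}
Put $d_i=w_i-\overline w_i$ and $\tau=1/(2+2L)$. Let $m$ be the supremum of $d_1^+$ and $d_2^+$ on the strip $[s,s+\tau]\times\R$. At points of the strip where $d_i>0$, we have $\partial_td_i\leqslant(1+L)m$. The mean value theorem, applied from the last earlier zero of $d_i(\cdot,x)$, gives $d_i\leqslant(1+L)m\tau=m/2$. Hence $m=0$, and we repeat on the next strip.
\end{proof}

Picard's theorem in $C_b(\R)^2$ gives a unique global solution $U$ of \eqref{sys}. Comparison with the constant solutions gives $0\leqslant U\leqslant1$.

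\begin{lemma}[Positivity]\label{pos}
If $u_i(0,x_0)>0$, then $u_i(t,x)>0$ for all $t>0$ and $x\in\R$.
\end{lemma}

\begin{proof}
The function $w=e^{(1+\alpha_i)t}u_i$ satisfies $w_t\geqslant k_i*w\geqslant0$. So the set $S=\{x:w(t,x)>0\text{ for all }t>0\}$ contains $x_0$. By continuity, it contains $x+y$ whenever $x\in S$ and $k_i(y)>0$. The finite sums of points of $\{k_i>0\}$ form an open set that is closed under addition. This set contains $0$, because $\{k_i>0\}$ contains rationals of both signs. It therefore contains a neighborhood of $0$ and equals $\R$. Hence $S=\R$.
\end{proof}

\subsection{Lower bounds}

Let $I\subset(c_l^*,c_r^*)$ be compact. By \eqref{super}, we can fix $P>0$ such that
\begin{equation}\label{edge}
A_i(\lambda)>c\lambda\quad\text{for }\lambda=\pm P,\ c\in I,\ i=1,2.
\end{equation}
For a positive integer $n$, define
\[
\psi_i(z)=b_i(z/n)\Big(e^{-z^2/(2n)}-e^{-nP^2/2}\Big)^+.
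\]
These functions are continuous on $\R$. They are smooth and positive for $|z|<nP$ and vanish elsewhere. The next lemma is the key step.

\begin{lemma}\label{key}
If $n$ is large, then for all $c\in I$, $|z|<nP$ and $i=1,2$,
\begin{equation}\label{sub}
k_i*\psi_i+c\psi_i'-(1+\alpha_i)\psi_i+\big(1-\tfrac1n\big)a_i\psi_j>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=z/n\in(-P,P)$ and $r=e^{-n(P^2-\lambda^2)/2}\in(0,1)$. The left side of \eqref{sub}, divided by $e^{-z^2/(2n)}$, equals
\begin{multline}\label{quot}
\int_\R k_i(y)\,b_i\big(\lambda-\tfrac yn\big)\Big(e^{\lambda y-y^2/(2n)}-r\Big)^+dy-c\lambda b_i(\lambda)\\
+(1-r)\Big[\tfrac cn\,b_i'(\lambda)-(1+\alpha_i)b_i(\lambda)+\big(1-\tfrac1n\big)a_ib_j(\lambda)\Big].
\end{multline}
Suppose that, for infinitely many $n$, this is nonpositive at some $(c_n,\lambda_n,r_n)$. Along a subsequence, $i$ is fixed and
\[
(c_n,\lambda_n,r_n)\to(c,\lambda,r)\in I\times[-P,P]\times[0,1].
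\]
By Fatou's lemma, the lower limit of the integral is at least
\[
b_i(\lambda)\int_\R k_i(y)(e^{\lambda y}-r)\,dy=b_i(\lambda)\big(A_i(\lambda)+1+\alpha_i-r\big).
\]
By \eqref{eig}, the square bracket tends to $b_i(\lambda)\big(D(\lambda)-A_i(\lambda)-1-\alpha_i\big)$. Passing to the limit in \eqref{quot} and dividing by $b_i(\lambda)$, we obtain
\[
0\geqslant(1-r)\big(D(\lambda)-c\lambda\big)+r\big(A_i(\lambda)-c\lambda+\alpha_i\big).
\]
If $|\lambda|<P$, then $r=0$, and this contradicts \eqref{inside}. If $|\lambda|=P$, the right side is a convex combination of two numbers that are positive by \eqref{inside} and \eqref{edge}. This is again a contradiction.
\end{proof}

\begin{proposition}\label{carry}
For each compact $I\subset(c_l^*,c_r^*)$ there is $R>0$ with the following property. For every $q>0$ there is $\nu\in(0,1)$ such that, whenever $s\geqslant0$, $\xi\in\R$ and $U(s,\cdot)\geqslant q$ on $[\xi-R,\xi+R]$,
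\[
U\big(t,\xi+c(t-s)\big)\geqslant\nu\quad\text{for all }t\geqslant s\text{ and }c\in I.
\]
\end{proposition}

\begin{proof}
Fix $n$ as in Lemma \ref{key}, and let $R=nP$. Choose $q_0\in(0,1)$ such that $f_i(w)\geqslant(1-\frac1n)a_iw$ for $0\leqslant w\leqslant q_0$ and $i=1,2$. Then choose $\sigma>0$ such that $\sigma\psi_i\leqslant\min\{q,q_0\}$ for $i=1,2$. Put
\[
w_i(t,x)=\sigma\psi_i\big(x-\xi-c(t-s)\big).
\]
We have $W\leqslant U$ at $t=s$. By \eqref{sub}, $\N_i[W]\leqslant0$ wherever $w_i>0$, and in particular wherever $w_i>u_i$. Lemma \ref{comp} gives $W\leqslant U$ for $t\geqslant s$. Take $\nu=\sigma\min_i\psi_i(0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (lower bound)}]
Let $I=[c_l^*+\epsilon,c_r^*-\epsilon]$, and take $R$ from Proposition \ref{carry}. By Lemma \ref{pos}, $U(1,\cdot)\geqslant q$ on the compact set $x_0+I+[-R,R]$ for some $q>0$. The proposition, with $s=1$ and $\xi=x_0+c$, gives
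\[
U(t,x_0+ct)\geqslant\nu\quad\text{for all }t\geqslant1\text{ and }c\in I.
\]
On the compact set $[0,1]\times I$, both components of $U(t,x_0+ct)$ are continuous and positive. Decreasing $\nu$ if necessary, we obtain \eqref{low}.
\end{proof}

\begin{remark}\label{gap}
The support of a moving lower solution cannot be arbitrarily short. Let $(\phi,\kappa\phi)(x-ct)$ be a nonzero, nonnegative Lipschitz lower solution supported in an interval of length $\ell$. The first equation gives $-c\phi'\leqslant(1+\kappa a_1)\max\phi$. Integrating between a maximum point and the leading edge yields
\[
|c|\leqslant(1+\kappa a_1)\,\ell.
\]
Section 3.2 of the arXiv version of \cite{XLR} takes $\phi=(y-y^{1+\delta}-L_1y^{1-\delta})^+$ with $y=e^{-\rho z}$. It lets $L_1$ approach $1/4$ with the other parameters fixed, so that $\ell\to0$. For $c\neq0$, these functions therefore cease to be lower solutions. The verification there bounds $\phi^{1+\delta}$ from below by $y^{1+\delta}$, although $\phi<y$. The statement of the theorem is unaffected, as the proof above shows.
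\end{remark}

\subsection{Upper bounds}

Here we use the usual exponential upper solution, as in \cite{XLR}.

\begin{lemma}\label{exp}
Let $\lambda\neq0$, and suppose that $u_0e^{\lambda x}$ and $v_0e^{\lambda x}$ are bounded on $\R$. Then $U(t,x)\leqslant Ce^{-\lambda(x-c(\lambda)t)}$ for some constant $C$ and all $t\geqslant0$, $x\in\R$.
\end{lemma}

\begin{proof}
Let $E_i=\Gamma b_i(\lambda)e^{-\lambda x+D(\lambda)t}$ and $\overline w_i=\min\{1,E_i\}$, with $\Gamma$ so large that $U\leqslant\overline W$ at $t=0$. Near a point where $u_i>\overline w_i$ we have $\overline w_i=E_i$. At such a point, (H2) and \eqref{eig} give
\[
\N_i[\overline W]\geqslant\partial_tE_i-k_i*E_i+(1+\alpha_i)E_i-a_iE_j=0.
\]
Lemma \ref{comp} yields $U\leqslant\overline W$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (upper bound)}]
Since $u_0,v_0\leqslant1$, Lemma \ref{exp} applies with both $\lambda=\lambda_l^*$ and $\lambda=\lambda_r^*$. It bounds the two suprema in \eqref{up} by constant multiples of $e^{-|\lambda_l^*|\epsilon t}$ and $e^{-\lambda_r^*\epsilon t}$, respectively.
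\end{proof}

\section{Slowly decaying initial data}

Theorem 4.2 of \cite{XLR} concerns data comparable to $e^{-\lambda|x|}$ and kernels that are symmetric and decreasing on $(0,\infty)$. Its proof relies on a separate theorem on the spatial monotonicity of solutions. Proposition \ref{carry} replaces that theorem and removes both restrictions on the kernels. The result of \cite{XLR} is contained in the case $\lambda_-=-\lambda_+$ below.

\begin{theorem}
Assume in addition that $g,h\in C^{1+\delta_0}([0,p_0])$ for some $\delta_0,p_0\in(0,1)$. Let $\lambda_l^*<\lambda_-<0<\lambda_+<\lambda_r^*$ and $c_\pm=c(\lambda_\pm)$. Suppose that $u_0$ and $v_0$ lie between two positive multiples of $\min\{e^{-\lambda_-x},e^{-\lambda_+x}\}$. Then there is $\nu\in(0,1)$ such that
\[
U(t,x)\geqslant(\nu,\nu)\quad\text{for }t\geqslant0,\ c_-t\leqslant x\leqslant c_+t.
\]
Moreover, for each $\epsilon>0$, $U(t,x)\to(0,0)$ as $t\to\infty$, uniformly for $x\notin\big((c_--\epsilon)t,(c_++\epsilon)t\big)$.
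\end{theorem}

\begin{proof}
The last assertion follows from Lemma \ref{exp} with $\lambda=\lambda_\pm$. We prove the lower bound in two steps.

\textbf{Step 1.} We follow the front with the classical two-exponential lower solution, also used in \cite{XLR}. Write $\lambda=\lambda_+$, and choose $\mu\in(\lambda,\lambda_r^*)$ with $\theta=\mu/\lambda\leqslant1+\delta_0$. The convex function $p\mapsto D(p)-c_+p$ vanishes at $\lambda$ and is negative at $\lambda_r^*$. Hence $\gamma=c_+\mu-D(\mu)>0$.

By the H\"older condition and $f_i\geqslant0$, there is $M>0$ such that $f_i(w)\geqslant a_iw-Mw^\theta$ for all $w\geqslant0$. Choose $K$ with $K\gamma b_i(\mu)\geqslant Mb_j(\lambda)^\theta$ for $i=1,2$. For $0<\sigma\leqslant1$ and $z=x-c_+t$, set
\[
\phi_i(z)=b_i(\lambda)e^{-\lambda z}-Kb_i(\mu)e^{-\mu z},\qquad w_i=\sigma\phi_i^+(z).
\]
We have $\sigma\phi_i\leqslant w_i\leqslant\sigma b_i(\lambda)e^{-\lambda z}$ everywhere. So, wherever $w_i>0$, \eqref{eig} gives
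\[
\N_i[W]\leqslant\sigma\big[-K\gamma b_i(\mu)+Mb_j(\lambda)^\theta\big]e^{-\mu z}\leqslant0.
\]
Since $\phi_i^+$ vanishes near $-\infty$, we have $W\leqslant U$ at $t=0$ when $\sigma$ is small. By Lemma \ref{comp}, $W\leqslant U$ for all $t\geqslant0$.

\textbf{Step 2.} We fill the region behind the front by changing speed once, in the spirit of forward-backward spreading. Fix $c_0\in(c_l^*,c_r^*)$, and take $R$ from Proposition \ref{carry} with $I=\{c_0\}$. Choose $\xi_+>0$ so large that $\phi_1,\phi_2>0$ on $[\xi_+-R,\xi_++R]$. By Step 1, $U(s,\cdot)$ has a positive lower bound within distance $R$ of $\xi_++c_+s$, uniformly in $s\geqslant0$. The proposition then gives a uniform positive lower bound for $U(t,\cdot)$ at the points
\[
\xi_++c_+s+c_0(t-s),\qquad0\leqslant s\leqslant t.
\]
These points fill the interval $[\xi_++c_0t,\ \xi_++c_+t]$.

The same argument after the reflection $x\mapsto-x$ gives such a bound on $[\xi_-+c_-t,\ \xi_-+c_0t]$ for some $\xi_-<0$. Finally, the initial data are positive, so the proposition with $s=0$ and $\xi\in[\xi_-,\xi_+]$ covers $[\xi_-+c_0t,\ \xi_++c_0t]$. The union of the three intervals contains $[c_-t,c_+t]$.
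\end{proof}

\end{document}
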